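\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gS}{\mathfrak S}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Sharp eigenvalue bounds for Stark operators]{Sharp eigenvalue bounds for Stark operators\\ with complex $L^q$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 47A75}
\keywords{Stark operators, complex potentials, eigenvalue sums, uniform resolvent estimates}

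\begin{document}

\begin{abstract}
We study the operator $-\Delta+x_1+V$ in dimension $d\ge2$ with a complex potential $V\in L^q$, $q>1$. The imaginary parts of its eigenvalues are summable if $d/2\le q\le (d+3)/2$, and this fails for every larger $q$. Inside this interval we bound the sum by the optimal power of $\int|V|^q$. For $d=3$ this extends the range $q<2$ of Korotyaev and Safronov to $q\le3$ and removes the assumption that $V$ is bounded.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider the Stark operator
\[
H_0=-\Delta+x_1\qquad\text{in } L^2(\R^d),\quad d\ge2,
\]
and its perturbation $H=H_0+V$ by a complex potential satisfying
\begin{equation}\label{V}
\int_{\R^d}|V|^q\,dx<\infty,\qquad q\ge d/2,\quad 1<q<\infty .
\end{equation}
The potential may be unbounded; the definition of $H$ is recalled in Section~2. Off the real line, the spectrum of $H$ consists of isolated eigenvalues $\la_j$, which we list according to their algebraic multiplicities. We ask for which $q$ the series $\sum|\Im\la_j|$ converges, and how large its sum can be.

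For real potentials, the spectral and scattering theory of $H$ goes back to Avron and Herbst \cite{AH}. Complex potentials were treated by Korotyaev and Safronov \cite{KS}. They proved that for $d=3$, bounded $V$ and $4<p\le5$,
\begin{equation}\label{KS}
\sum_j|\Im\la_j|\le C_p\Bigl[\Bigl(\int|V|^{p/2}dx\Bigr)^2+\Bigl(\int|V|^{p/(p-2)}dx\Bigr)^{p-2}\Bigr].
\end{equation}
Thus the series converges for bounded $V\in L^q(\R^3)$ with $q<2$. We know of no later improvement of this result. For the operator $-\Delta+V$, Frank and Sabin \cite{FS} (see also \cite{F3}) obtained bounds of this type for $q\le(d+1)/2$. At $q=(d+1)/2$ their sum contains an additional weight $|\la_j|^\ve$, $\ve>0$.

Our main result shows that in an electric field one can go beyond $(d+1)/2$.

\begin{theorem}\label{main}
Let $V$ satisfy \eqref{V} with $q\le(d+3)/2$. Then $\sum_j|\Im\la_j|<\infty$. If $d/2<q<(d+3)/2$, then
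\begin{equation}\label{mainineq}
\sum_j|\Im\la_j|\le C_{d,q}\Bigl(\int_{\R^d}|V|^q\,dx\Bigr)^{\kappa},\qquad
\kappa=\max\Bigl\{\frac2{2q-d},\ \frac4{d+3-2q}\Bigr\}.
\end{equation}
\end{theorem}

For $d=3$ the series therefore converges whenever $3/2\le q\le3$, and
\begin{equation}\label{d3}
\sum_j|\Im\la_j|\le C_q\Bigl(\int_{\R^3}|V|^q\,dx\Bigr)^{2/(3-q)},\qquad 2\le q<3 .
\end{equation}
The case $q=2$ is the missing endpoint $p=4$ of \eqref{KS}. By H\"older's inequality, it gives \eqref{KS} with the square bracket raised to the power $4/p<1$. This is stronger than \eqref{KS}, since $H$ has no non-real eigenvalues when the bracket is small (Theorem~\ref{uniform}).

The same proof applies to higher powers of the imaginary parts.

\begin{theorem}\label{powers}
Let $\gamma\ge1$, and let
\[
\kappa=\frac{2\gamma}{2q-d}\ \ \text{if}\ \ \frac d2<q\le\frac{d+\gamma}2,\qquad
\kappa=\frac{6-2\gamma}{d+3-2q}\ \ \text{if}\ \ \frac{d+\gamma}2<q<\frac{d+3}2 .
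\]
Then, for $q$ in either range and $V\in L^q(\R^d)$,
\begin{equation}\label{powineq}
\sum_j|\Im\la_j|^\gamma\le C_{d,q,\gamma}\Bigl(\int_{\R^d}|V|^q\,dx\Bigr)^\kappa .
\end{equation}
\end{theorem}

For $d=3$, $\gamma>1$, $2<q<(3+\gamma)/2$ and bounded $V$, this is \cite[Theorem 1.2]{KS}.

\medskip
\noindent{\bf Remark.} For $q\le(d+\gamma)/2$, the proof of \eqref{powineq} uses only the dispersive estimate $\|e^{-itH_0}\|_{L^1\to L^\infty}\le C|t|^{-d/2}$. In particular, the eigenvalues of $-\Delta+V$ satisfy $\sum|\Im\la_j|\le C(\int|V|^{(d+1)/2})^2$, with no weight in the sum.
\medskip

Neither the range of $q$ in Theorem~\ref{main} nor the exponents $\kappa$ can be improved.

\begin{theorem}\label{sharp}
{\rm 1)} There is a bounded $V$ which belongs to $L^q(\R^d)$ for all $q>(d+3)/2$ and for which $\sum_j|\Im\la_j|=\infty$.

{\rm 2)} Let $\gamma,q,\kappa$ be as in Theorem~\ref{powers}, and let $0\le\kappa'<\kappa$. Then the inequality
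\begin{equation}\label{false}
\sum_j|\Im\la_j|^\gamma\le C\Bigl(1+\int|V|^q\,dx\Bigr)^{\kappa'},\qquad V\in L^1\cap L^\infty,
\end{equation}
is false for every $C$.

{\rm 3)} If $\gamma=1$ and either $q\le d/2$ or $q=(d+3)/2$, then \eqref{false} is false for all $C$ and $\kappa'$.
\end{theorem}

For $q\le d/2$ the proof shows that no function of $\int|V|^q$ bounds the sum. We do not know whether, for $q=(d+3)/2$, it is bounded by some function growing faster than all powers.

The large values of $q$ are reached by means of the following uniform Sobolev inequality for $R_0(\la)=(H_0-\la)^{-1}$.

\begin{theorem}\label{uniform}
Let $d/2\le q\le(d+3)/2$ and $q>1$. Then
\begin{equation}\label{unif}
\|W_1R_0(\la)W_2\|\le C_{d,q}\|W_1\|_{2q}\|W_2\|_{2q},\qquad \la\in\C\setminus\R .
\end{equation}
In particular, the spectrum of $H$ is real if $C_{d,q}\|V\|_q<1$.
\end{theorem}

For the Laplacian, the corresponding inequality of Kenig, Ruiz and Sogge \cite{KRS} holds only up to $q=(d+1)/2$. In terms of $L^{p}\to L^{p'}$ bounds, our endpoint is $p'=2(d+3)/(d+1)$. This is the critical exponent found by Koch and Tataru \cite{KT} for eigenfunctions of the Hermite operator. The endpoint bound in that problem is due to Jeong, Lee and Ryu \cite{JLR} for $d\ge3$; for $d=2$ see Xie and Zhang \cite{XZ} and the independent work of Jeong, Lee and Ryu cited there. We do not use these results, but our decomposition near a degenerate stationary point is in the spirit of \cite{JLR}.

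As in \cite{FS,KS}, we identify the eigenvalues with the zeros of a determinant, and as in \cite{KS} we write the resolvent as a time integral. Instead of estimating a Schatten norm of the whole Birman--Schwinger operator, we split it into an operator of norm at most $1/2$ and a Hilbert--Schmidt operator. The splitting is made at a time which depends on the size of $V$ at both arguments of the kernel, and is modelled on Cwikel's argument \cite{Cw}. For the lower bounds, we average the determinant over the phase of the coupling constant. This reduces the problem to computing one trace.

Section~2 collects the facts about determinants. Theorem~\ref{uniform} is proved in Section~3, Theorems~\ref{main} and \ref{powers} in Section~4, and Theorem~\ref{sharp} in Sections~5 and~6.

\medskip
\noindent{\bf Notations.} We write $x=(x_1,x')$ and $\C_+=\{\Im\la>0\}$. The $L^p$ norm is $\|\cdot\|_p$, the operator norm in $L^2$ is $\|\cdot\|$, and $\gS_p$ are the Schatten classes. The indicator and the measure of a set $E$ are $\chi_E$ and $|E|$. Positive constants $C,c$ may change from line to line. Finally,
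\[
S_\gamma(V)=\sum_{\Im\la_j>0}(\Im\la_j)^\gamma .
\]

\section{Preliminaries}

The Avron--Herbst formula, in the symmetric form used in \cite{KS}, states that
\[
U(t):=e^{-itH_0}=e^{-it^3/12}e^{-itx_1/2}e^{it\Delta}e^{-itx_1/2}.
\]
Hence, for $t>0$, the kernel of $U(t)$ is
\begin{equation}\label{kernel}
U(t;x,y)=(4\pi it)^{-d/2}\exp i\Bigl(\frac{|x-y|^2}{4t}-\frac{t(x_1+y_1)}2-\frac{t^3}{12}\Bigr).
\end{equation}
This formula, the Riesz--Thorin theorem and H\"older's inequality give
\begin{equation}\label{disp}
\begin{aligned}
\|W_1U(t)W_2\|_{\gS_2}&\le t^{-d/2}\|W_1\|_2\|W_2\|_2,\\
\|W_1U(t)W_2\|&\le t^{-d/(2r)}\|W_1\|_{2r}\|W_2\|_{2r},\qquad 1\le r\le\infty .
\end{aligned}
\end{equation}
For an interval $I\subset(0,\infty)$ and $\la\in\C_+$, set
\[
R_I(\la)=i\int_Ie^{it\la}U(t)\,dt,\qquad\text{so that}\quad R_0(\la)=R_{(0,\infty)}(\la).
\]
Given a factorization $V=W_2W_1$, the Birman--Schwinger operator is $Y(\la)=W_1R_0(\la)W_2$.

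\begin{lemma}\label{schatten}
Let $W_1,W_2\in L^2\cap L^\infty$ and $p=d+2$. Then the time integral defining $Y(\la)$ converges absolutely in $\gS_p$, and
\begin{equation}\label{Sp}
\|Y(\la)\|_{\gS_p}^p\le C(\|W_1\|_\infty\|W_2\|_\infty)^d\|W_1\|_2^2\|W_2\|_2^2\,(\Im\la)^{-2},\qquad\la\in\C_+ .
\end{equation}
Moreover, $\int_\R\|Y(s+i\beta)\|_{\gS_p}^p\,ds<\infty$ for every $\beta>0$.
\end{lemma}

\begin{proof}
We use the inequality $\|A\|_{\gS_p}^p\le\|A\|^d\|A\|_{\gS_2}^2$. Together with \eqref{disp}, it bounds $\|W_1U(t)W_2\|_{\gS_p}$ by a multiple of $t^{-d/p}$, and \eqref{Sp} follows by integration. Next, let $Y_j(s)=W_1R_{(2^j,2^{j+1})}(s+i\beta)W_2$, $j\in\Z$. Then $\|Y_j(s)\|\le C2^je^{-\beta2^j}$, while $\int\|Y_j(s)\|_{\gS_2}^2ds\le C2^{j(1-d)}$ by Plancherel's theorem. Hence $\int\|Y_j\|_{\gS_p}^pds\le C2^je^{-d\beta2^j}$. The $p$-th roots of these numbers are summable over $\Z$.
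\end{proof}

Let us now define $H$. For $q$ as in \eqref{V},
\begin{equation}\label{apriori}
\|W_1R_0(\la)W_2\|\le C|\Im\la|^{d/(2q)-1}\|W_1\|_{2q}\|W_2\|_{2q}.
\end{equation}
This follows from \eqref{disp} if $q>d/2$. For $q=d/2$ it is \eqref{unif}, whose proof involves only $H_0$. Since $R_0R_0^*=\Im R_0/\Im\la$, we also have $\|WR_0(\la)\|\le C_\la\|W\|_{2q}$.

Take $W_1=|V|^{1/2}$ and $W_2=V|V|^{-1/2}$. We call a potential \emph{simple} if it has bounded support and its nonzero values lie in an annulus $\{1/N\le|z|\le N\}$. Let $V_N$ be the simple potential which equals $V$ on $\{|x|\le N,\ 1/N\le|V|\le N\}$ and vanishes elsewhere. By \eqref{apriori}, the operators $Y$ and $W_jR_0$ are the norm limits of the corresponding operators for $V_N$, uniformly in $|\Im\la|\ge1$ in the case of $Y$. Thus $Y(\la)$ is compact and tends to zero as $|\Im\la|\to\infty$. Kato's formula
\[
(H-\la)^{-1}=R_0(\la)-R_0(\la)W_2\,(I+Y(\la))^{-1}W_1R_0(\la)
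\]
then defines a closed extension $H$ of $H_0+V$ (see \cite[Section 2]{GLMZ}), which is the usual sum if $V$ is bounded. Its non-real spectrum is discrete by the analytic Fredholm theorem.

The same formula shows that $H_0+V_N\to H$ in the norm resolvent sense. Finite systems of isolated eigenvalues are stable under this convergence \cite[Section IV.3.5]{Ka}, so
\begin{equation}\label{lsc}
S_\gamma(V)\le\liminf_{N\to\infty}S_\gamma(V_N).
\end{equation}
The lower half-plane is handled by passing to the adjoint. It is therefore enough to estimate $S_\gamma(V)$ for simple $V$.

We recall some properties of the regularized determinants $\det_p$, $p=2,3,\dots$, from \cite[Chapter 9]{Si}. One has $\ln|\det_p(I+X)|\le C_p\|X\|_{\gS_p}^p$, with $C_2=1/2$. Also, $\ln|\det_p(I+X)|=O(\|X\|_{\gS_p}^p)$ when $\|X\|\le1/2$.

We use the Birman--Schwinger principle in the following form. Let $W_1,W_2\in L^2\cap L^\infty$, and let $I+Y=(I+Z)(I+X)$ in $\C_+$, where $Z$ is analytic, $\|Z\|\le1/2$, and $X$ is analytic with values in $\gS_p$. Then \emph{the zeros of $\det_p(I+X)$ are the eigenvalues of $H$ in $\C_+$, with the same multiplicities.} Indeed, the algebraic multiplicity of an eigenvalue equals the multiplicity of the analytic family $I+Y$ at that point \cite{LS}. The latter is not changed by an invertible analytic factor, and for $I+X$ it is the order of the zero of the determinant \cite[Lemma 3.2]{F3}.

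The next lemma is a form of Jensen's formula; compare \cite[Section 3]{KS}.

\begin{lemma}\label{jensen}
Let $X:\C_+\to\gS_p$ be analytic. Assume that for each $\beta>0$ it is bounded in $\{\Im\la\ge\beta\}$ and $\int_\R\|X(s+i\beta)\|_{\gS_p}^pds<\infty$. Assume also that $\sup_s\|X(s+iy)\|_{\gS_p}^p=o(1/y)$ as $y\to\infty$. Then the zeros $\la_j$ of $D=\det_p(I+X)$ satisfy
\[
\sum_j(\Im\la_j-\beta)_+=\frac1{2\pi}\int_\R\ln|D(s+i\beta)|\,ds,\qquad\beta>0 .
\]
\end{lemma}

\begin{proof}
The function $D(\cdot+i\beta)$ is bounded in $\C_+$ and analytic across $\R$. Let $u_j+iv_j$ be its zeros in $\C_+$; the $v_j$ are bounded. The canonical factorization \cite[Chapter II]{Ga} gives, with some $\sigma\ge0$,
\[
\ln|D(iy+i\beta)|+\sigma y+\frac12\sum_j\ln\Bigl(1+\frac{4yv_j}{u_j^2+(y-v_j)^2}\Bigr)=\frac y\pi\int_\R\frac{\ln|D(s+i\beta)|}{s^2+y^2}\,ds .
\]
Multiply by $y$ and let $y\to\infty$. The first term tends to $0$. The right side tends to $\pi^{-1}\int\ln|D(s+i\beta)|\,ds$, since the positive part of the integrand is integrable. Hence $\sigma=0$. The contribution of the $j$-th zero tends to $2v_j$ and is at most $8v_j$ for $y\ge2\sup_k v_k$. Fatou's lemma gives $\sum v_j<\infty$, and dominated convergence gives the identity.
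\end{proof}

\begin{proposition}\label{split}
Let $V$ be simple. Suppose that
\[
Y(\la)=Z(\la)+K(\la),\qquad \|Z(\la)\|\le\frac12,\qquad K(\la)=\int_0^\infty e^{it\la}k(t)\,dt,\qquad\la\in\C_+,
\]
where $k\in L^2((0,\infty);\gS_2)$ vanishes near $t=0$. Then
\[
S_\gamma(V)\le C_\gamma\int_0^\infty t^{1-\gamma}\|k(t)\|_{\gS_2}^2\,dt,\qquad\gamma\ge1 .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{jensen} with $p=2$ to $X=(I+Z)^{-1}K$. Since $\ln|D|\le2\|K\|_{\gS_2}^2$, Plancherel's theorem gives
\[
\sum_j(\Im\la_j-\beta)_+\le2\int_0^\infty e^{-2\beta t}\|k(t)\|_{\gS_2}^2\,dt .
\]
If $\gamma=1$, let $\beta\to0$. If $\gamma>1$, integrate against $\beta^{\gamma-2}d\beta$ over $(0,\infty)$.
\end{proof}

\section{Estimates of the resolvent. Proof of Theorem~\ref{uniform}}

In this section $\la\in\C_+$, the sets $E,F\subset\R^d$ have finite measure, and no constant depends on $\la$, $E$, $F$ or $T$. The following lemma contains all that the upper bounds require from the electric field.

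\begin{lemma}\label{key}
Let $T>0$ and $I=(T,2T)$. Then the kernel of $R_I(\la)$ is bounded by $CT^{-d/2}$, and
\begin{equation}\label{keyineq}
\|\chi_ER_I(\la)\chi_F\|\le CT^{(1-d)/4}(|E||F|)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Up to a constant factor, the kernel is $\int_Ie^{i\phi(t)}t^{-d/2}e^{-t\Im\la}dt$, where
\[
\phi(t)=\frac{r^2}{4t}-\frac{t^3}{12}+t\Bigl(\Re\la-\frac{x_1+y_1}2\Bigr),\qquad r=|x-y| .
\]
We have
\[
\phi''(t)=\frac{r^2-t^4}{2t^3},\qquad\phi'''(t)=-\frac{3r^2}{2t^4}-\frac12\le-\frac12 .
\]
Van der Corput's lemma \cite[Section VIII.1.2]{St} says that $|\int e^{i\phi}\psi|\le C\mu^{-1/k}(\sup|\psi|+\int|\psi'|)$ on an interval where $|\phi^{(k)}|\ge\mu$, $k\ge2$. With $k=3$ it gives the first statement.

We claim that for every $\ve>0$,
\begin{equation}\label{eps}
\|\chi_ER_I\chi_F\|\le CT\ve^{1/2}+CT^{-(d+1)/2}\ve^{-1/2}(|E||F|)^{1/2}.
\end{equation}
The choice $\ve=T^{-(d+3)/2}(|E||F|)^{1/2}$ then gives \eqref{keyineq}. If $\ve\ge1$, the claim follows from $\|R_I\|\le T$. If $\ve\le1/T$, it follows from the kernel bound. So assume that $1/T<\ve<1$.

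Fix $\eta\in C_0^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$, and set
\[
a_t(z)=\eta\Bigl(\frac{|z|^2-t^4}{\ve T^4}\Bigr),\qquad z\in\R^d,\quad t\in I .
\]
Write $R_I=A+B$, where the kernels of $A$ and $B$ are obtained by inserting $a_t(x-y)$ and $1-a_t(x-y)$, respectively, in the time integral.

The factor $1-a_t(x-y)$ has uniformly bounded variation in $t$. It vanishes outside at most two intervals, and on these $|\phi''|\ge\ve T/16$. By van der Corput's lemma with $k=2$, the kernel of $B$ is bounded by $CT^{-d/2}(\ve T)^{-1/2}$. This yields the second term in \eqref{eps}.

It remains to show that $\|A\|^2\le C\ve T^2$. Convolution with $(4\pi it)^{-d/2}e^{i|z|^2/4t}a_t(z)$ is the Fourier multiplier with symbol
\[
b_t(\xi)=e^{-it|\xi|^2}\,(e^{it\Delta}a_t)(2t\xi).
\]
The factors $e^{-itx_1/2}$ act as shifts in the Fourier variable. Therefore
\[
|\widehat{Ag}(\xi)|\le\int_I|b_t(\xi+te_1/2)|\,|\hat g(\xi+te_1)|\,dt .
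\]
The Cauchy--Schwarz inequality and integration over $\xi$ give
\begin{equation}\label{fibre}
\|A\|^2\le\sup_{\xi'}\int_\R\int_I|b_t(\xi_1,\xi')|^2\,dt\,d\xi_1 .
\end{equation}

Since $\ve T>1$ and $T>1$, we have $|\partial^\alpha a_t|\le C_\alpha T^{-|\alpha|}\le C_\alpha t^{-|\alpha|/2}$. Consequently,
\[
|(e^{it\Delta}a_t)(z)|\le C\bigl(1+t^{-1/2}\dist(z,\supp a_t)\bigr)^{-1}.
\]
To see this, rescale to $t=1$ and use a smooth partition of unity subordinate to unit cubes. After translation the pieces form a bounded set in the Schwartz space, on which $e^{i\Delta}$ acts continuously, and the resulting rapidly decaying bounds can be summed.

On $\supp a_t$ we have $\bigl||z|-t^2\bigr|\le2\ve T^2$, and also $t^{1/2}\le2\ve T^2$. Thus
\[
|b_t(\xi)|\le C\min\Bigl\{1,\frac{\ve T}{\bigl|2|\xi|-t\bigr|}\Bigr\}.
\]
The inner integral in \eqref{fibre} is therefore at most $C\ve T$ for all $\xi$. For $|\xi_1|>2T$ it is at most $C\ve^2T^3\xi_1^{-2}$. Hence $\|A\|^2\le C\ve T^2$.
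\end{proof}

We treat the two ends of the range together. Let $(q,\theta)$ be one of the pairs
\begin{equation}\label{pairs}
\Bigl(\frac{d+3}2,\frac12\Bigr),\quad d\ge2;\qquad\qquad\Bigl(\frac d2,1\Bigr),\quad d\ge3 .
\end{equation}
In both cases $q\theta>1$, and
\begin{equation}\label{tail}
\|\chi_ER_{(T,\infty)}(\la)\chi_F\|\le CT^{1-q\theta}(|E||F|)^{\theta/2}.
\end{equation}
For the first pair, sum \eqref{keyineq} over dyadic intervals. For the second, integrate \eqref{disp}. Adding $\|R_{(0,T)}\|\le T$ and taking $T=(|E||F|)^{1/(2q)}$, we obtain the following.

\begin{corollary}\label{weak}
For $q$ as in \eqref{pairs}, $\ \|\chi_ER_0(\la)\chi_F\|\le C(|E||F|)^{1/(2q)}$.
\end{corollary}

This bound improves when the two sets have very different sizes. The use of such a gain to reach an endpoint follows Keel and Tao \cite{KeT}.

\begin{lemma}\label{gain}
Let $q$ be as in \eqref{pairs}. There is $\delta>0$ such that, if $|E|\le a^q$ and $|F|\le b^q$, then
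\[
\|\chi_ER_0(\la)\chi_F\|\le C(ab)^{1/2}\min\{a/b,\,b/a\}^\delta .
\]
\end{lemma}

\begin{proof}
We have $R_{(0,T)}(\la)=f(H_0)$, where
\[
|f(s)|^2\le\min\Bigl\{T^2,\frac4{(s-\Re\la)^2}\Bigr\}\le\frac5{(s-\Re\la)^2+T^{-2}} .
\]
Hence $|f(H_0)|^2\le5T\Im R_0(\Re\la+i/T)$. By Corollary~\ref{weak},
\[
\|\chi_ER_{(0,T)}\|^2\le CTa,\qquad\|R_{(0,T)}\chi_F\|^2\le CTb .
\]
Suppose that $a\le b$, the other case being symmetric. With \eqref{tail} we get
\[
\|\chi_ER_0\chi_F\|\le C(Ta)^{1/2}+CT^{1-q\theta}(ab)^{q\theta/2}.
\]
For $T=b(a/b)^{1/4}$ the right side equals $C(ab)^{1/2}\bigl[(a/b)^{1/8}+(a/b)^{(q\theta-1)/4}\bigr]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
By taking adjoints, we may assume $\la\in\C_+$. First let $q$ be as in \eqref{pairs} and $\|W_1\|_{2q}=\|W_2\|_{2q}=1$. Put
\[
E_k=\{2^{k-1}<|W_1|^2\le2^k\},\qquad F_l=\{2^{l-1}<|W_2|^2\le2^l\}.
\]
Then $|E_k|\le2^{(1-k)q}$ and $|F_l|\le2^{(1-l)q}$. Lemma~\ref{gain} gives
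\[
\|\chi_{E_k}W_1R_0W_2\chi_{F_l}\|\le C2^{-\delta|k-l|},
\]
and \eqref{unif} follows from Schur's test.

Now let $d/2<q<(d+3)/2$. Inequality \eqref{unif} is equivalent to an $L^p\to L^{p'}$ bound with $1/p-1/p'=1/q$. By \eqref{disp}, the operator $R_{(0,1)}$ satisfies this bound for every $q>d/2$. Hence $R_{(1,\infty)}=R_0-R_{(0,1)}$ satisfies it for $q=(d+3)/2$. It also does so for $q=1$, because its kernel is bounded by Lemma~\ref{key}. The Riesz--Thorin theorem covers the intermediate values.

Finally, if $C_{d,q}\|V\|_q<1$, then $I+Y(\la)$ is invertible for all non-real $\la$.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{powers}}

Let $V$ be simple, $W_1=|V|^{1/2}$, $W_2=V|V|^{-1/2}$, and
\[
M=\int|V|^q\,dx>0,\qquad E_k=\{2^{k-1}<|V|\le2^k\},\quad k\in\Z .
\]
Only finitely many $E_k$ are non-empty, and $\sum_k2^{kq}|E_k|\le2^qM$. For a bounded operator $A$ and $n\in\Z$, define
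\[
[A]_n=\sum_{k+l=n}\chi_{E_k}W_1AW_2\chi_{E_l},\qquad\text{so that}\quad Y=\sum_n[R_0]_n .
\]
Since the $E_k$ are disjoint,
\begin{equation}\label{block}
\|[A]_n\|\le2^{n/2}\max_{k+l=n}\|\chi_{E_k}A\chi_{E_l}\|,\qquad\text{and}\quad|E_k||E_l|\le C2^{-nq}M^2\ \text{ for }k+l=n .
\end{equation}

Set $\tau_n=2^{-6-n/2}$ and
\[
Q_n(\la)=R_{(0,\tau_n)}(\la)-R_{(\tau_n,2\tau_n)}(\la).
\]
The minus sign makes the operators $Q_n$ almost orthogonal, and this is what removes the loss at the endpoint $p=4$ of \eqref{KS}.

\begin{lemma}\label{cwikel}
For every $\mathcal N\subset\Z$ and $\la\in\C_+$, we have $\bigl\|\sum_{n\in\mathcal N}[Q_n(\la)]_n\bigr\|\le1/4$.
\end{lemma}

\begin{proof}
Direct integration gives $Q_n=\tau_n\varphi(\tau_n(H_0-\la))$ with $\varphi(z)=(1-e^{-iz})^2/z$. For $\Im z<0$ we have $|\varphi(z)|\le\min\{|z|,4/|z|\}$, and so
\[
\sum_{n\in\Z}|\varphi(\tau_nz)|\le\frac4{1-2^{-1/2}}<14 .
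\]
Thus the nonnegative operators $A_n=|\varphi(\tau_n(H_0-\la))|$ satisfy $\sum_nA_n\le14$. For $f,g\in L^2$, let $f_k=2^{-k/2}W_1\chi_{E_k}f$ and $g_l=2^{-l/2}W_2\chi_{E_l}g$. Then $\sum\|f_k\|_2^2\le\|f\|_2^2$ and $\sum\|g_l\|_2^2\le\|g\|_2^2$. Since $2^{n/2}\tau_n=2^{-6}$,
\begin{align*}
\Bigl|\sum_{n\in\mathcal N}([Q_n]_ng,f)\Bigr|&\le2^{-6}\sum_{k,l}(A_{k+l}f_k,f_k)^{1/2}(A_{k+l}g_l,g_l)^{1/2}\\
&\le2^{-6}\Bigl(\sum_{k,n}(A_nf_k,f_k)\Bigr)^{1/2}\Bigl(\sum_{l,n}(A_ng_l,g_l)\Bigr)^{1/2}\le\frac{14}{64}\|f\|_2\|g\|_2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
Suppose that for each $n$ we have written
\begin{equation}\label{choice}
R_0(\la)=P_n(\la)+i\int_{T_n}^\infty\omega_n(t)e^{it\la}U(t)\,dt,\qquad|\omega_n|\le2,\quad0<T_n\le\infty,
\end{equation}
in such a way that $Z=\sum_n[P_n]_n$ has norm at most $1/2$. Then Proposition~\ref{split} applies with $k(t)=i\sum_{n:\,T_n<t}\omega_n(t)[U(t)]_n$. By \eqref{kernel},
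\[
\|k(t)\|_{\gS_2}^2\le4t^{-d}\sum_{k,l:\ T_{k+l}<t}2^{k+l}|E_k||E_l| .
\]
As $d+\gamma>2$, we obtain
\begin{equation}\label{general}
S_\gamma(V)\le C\sum_{k,l}2^{k+l}|E_k||E_l|\,T_{k+l}^{2-d-\gamma}\le CM^2\sup_n\Theta_n,\qquad\Theta_n=2^{n(1-q)}T_n^{2-d-\gamma}.
\end{equation}
We call $P_n=Q_n$, $T_n=\tau_n$ the \emph{standard choice} in \eqref{choice}. For this choice
\begin{equation}\label{standard}
\Theta_n=C(2^{n/2})^{d+\gamma-2q}.
\end{equation}
By Lemma~\ref{cwikel}, the indices for which it is made contribute at most $1/4$ to $\|Z\|$.

\smallskip
\emph{Case 1: $q=(d+\gamma)/2$.} Make the standard choice for all $n$. Then \eqref{general} gives $S_\gamma(V)\le CM^2$.

\smallskip
\emph{Case 2: $(d+\gamma)/2<q<(d+3)/2$.} Let $h>0$. Make the standard choice if $2^{n/2}>h$. Otherwise take $P_n=R_0$ and $T_n=\infty$. By \eqref{block} and Corollary~\ref{weak},
\[
\sum_{2^{n/2}\le h}\|[R_0]_n\|\le C\sum_{2^{n/2}\le h}2^{n/2}(2^{-nq}M^2)^{1/(d+3)}\le C(h^{d+3-2q}M^2)^{1/(d+3)}.
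\]
This is at most $1/4$ if we define $h$ by $h^{d+3-2q}M^2=c$ with a small $c$. Then \eqref{general} and \eqref{standard} give
\[
S_\gamma(V)\le CM^2h^{d+\gamma-2q}=Ch^{\gamma-3}=CM^{(6-2\gamma)/(d+3-2q)}.
\]

\smallskip
\emph{Case 3: $d/2<q<(d+\gamma)/2$.} Make the standard choice if $2^{n/2}\le h$. Otherwise take $P_n=R_{(0,1/h)}$ and $T_n=1/h$. Fix $r\in(d/2,q)$. By \eqref{block} and \eqref{disp},
\[
\sum_{2^{n/2}>h}\|[P_n]_n\|\le C\sum_{2^{n/2}>h}2^{n/2}h^{d/(2r)-1}(2^{-nq}M^2)^{1/(2r)}\le C(h^{d-2q}M^2)^{1/(2r)}.
\]
This is at most $1/4$ if $h^{d-2q}M^2=c$ with a small $c$. Since $q>1$, we have $\Theta_n\le Ch^{d+\gamma-2q}$ for both kinds of $n$. Hence
\[
S_\gamma(V)\le CM^2h^{d+\gamma-2q}=Ch^\gamma=CM^{2\gamma/(2q-d)}.
\]

In all three cases, \eqref{lsc} extends the bound to arbitrary $V\in L^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Inequality \eqref{mainineq} is Theorem~\ref{powers} with $\gamma=1$. It remains to prove convergence when $V\in L^q$ with $q$ as in \eqref{pairs}. Choose $h$ so large that the set $\Omega=\{1/h\le|V|\le h\}$ satisfies
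\[
2C_{d,q}\|V\|_q^{1/2}\|V(1-\chi_\Omega)\|_q^{1/2}\le1/4,
\]
where $C_{d,q}$ is the constant in \eqref{unif}. Let $Y_N$ be the Birman--Schwinger operator of the simple potential $V_N$ from Section~2. By Theorem~\ref{uniform}, $\|Y_N-\chi_\Omega Y_N\chi_\Omega\|\le1/4$.

Split $\chi_\Omega Y_N\chi_\Omega$, which is the Birman--Schwinger operator of $\chi_\Omega V_N$, as in Case~1 with $\gamma=1$. Its small part has norm at most $1/4$, so we may add $Y_N-\chi_\Omega Y_N\chi_\Omega$ to it. Proposition~\ref{split} and \eqref{lsc} now give
\[
S_1(V)\le C\Bigl(\int_\Omega|V|^{(d+1)/2}dx\Bigr)^2 .
\]
The right side is finite, because $|\Omega|<\infty$ and $V$ is bounded on $\Omega$.
\end{proof}

\section{Potentials with many eigenvalues}

Throughout this section $p=d+2$, and $\rho(A)$ denotes the spectral radius of $A$.

\begin{lemma}\label{average}
Let $V=W_2W_1$ with $W_1,W_2\in L^2\cap L^\infty$, and let $\beta>0$. Then for some $\vartheta\in\R$ the eigenvalues of $H_0+e^{i\vartheta}V$ satisfy
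\[
\sum_j(\Im\la_j-\beta)_+\ge\frac1{2\pi}\int_\R\ln_+\rho(Y(s+i\beta))\,ds .
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{schatten} and \ref{jensen}, for every $\vartheta$ the left side equals
\[
\frac1{2\pi}\int_\R\ln\bigl|\det\nolimits_p(I+e^{i\vartheta}Y(s+i\beta))\bigr|\,ds .
\]
The integrand is bounded above by an integrable function independent of $\vartheta$, so we may average over $\vartheta$ under the integral sign. By Jensen's formula for the entire function $z\mapsto\det_p(I+zY)$, the average is $\sum_k\ln_+|z_k|$, where $z_k$ are the eigenvalues of $Y$. This is at least $\ln_+\rho(Y)$.
\end{proof}

To bound the spectral radius from below, we compute a trace. For $T\ge1$ let
\[
G(x)=\exp\bigl(-x_1^2/T^4-|x'|^2/T\bigr),\qquad B=\{|x|<1/T\},\qquad Y_G=G^{1/2}R_0G^{1/2}.
\]
The Gaussian $G$ covers a wave packet which leaves the origin against the force, turns around, and returns after a time of order $T$.

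\begin{lemma}\label{trace}
Fix an integer $m>p$. There are $c,\mu_0>0$ such that for all large $T$,
\[
\bigl|\Tr\chi_BY_G(\la)^m\bigr|\ge cT^{m-3(d+1)/2},\qquad\la=\mu T^2+i/T,\quad\mu_0\le\mu\le4\mu_0 .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $m$. By Lemma~\ref{schatten}, we may insert the time integral for each factor $Y_G$ and take the trace under the integral sign. With $t=t_1+\dots+t_m$ and $z_0=z_m=x$, this gives
\begin{gather*}
\Tr\chi_BY_G^m=i^m\int_{(0,\infty)^m}e^{it\la}\int_B\mathcal K\,dx\,dt_1\cdots dt_m,\\
\mathcal K=G(x)\int\prod_{j=1}^mU(t_j;z_j,z_{j-1})\prod_{j=1}^{m-1}G(z_j)\,dz_1\cdots dz_{m-1}.
\end{gather*}
Put $s_j=t_1+\dots+t_j$. By \eqref{kernel}, the phase in $\mathcal K$ is a quadratic polynomial in $z_1,\dots,z_{m-1}$. Its critical point lies on the classical trajectory,
\[
z_j^*=x+s_j(t-s_j)e_1,
\]
and its critical value is $-tx_1-t^3/12$. In the variables $u_j=z_j-z_j^*$, with $u_0=u_m=0$, its quadratic part is
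\[
\sum_{j=1}^m\frac{|u_j-u_{j-1}|^2}{4t_j}=\frac14\sum_{j,l=1}^{m-1}(\Gamma^{-1})_{jl}\,u_j\cdot u_l,\qquad\Gamma_{jl}=\min\{s_j,s_l\}-\frac{s_js_l}t .
\]
Here $\Gamma$ is the covariance matrix of the Brownian bridge, which is positive definite with $\det\Gamma=t_1\cdots t_m/t$.

Write $G(z)=\int e^{i\xi\cdot z}d\nu(w)$, where $\xi=(T^{-2}w_1,T^{-1/2}w')$ and $\nu$ is a Gaussian probability measure independent of $T$. The formula for the Fourier transform of an imaginary Gaussian yields $\mathcal K=U(t;x,x)J$, where
\[
J=G(x)\int\exp\Bigl(i\sum_j\xi^{(j)}\cdot z_j^*-i\sum_{j,l}\Gamma_{jl}\,\xi^{(j)}\cdot\xi^{(l)}\Bigr)\,d\nu(w^{(1)})\cdots d\nu(w^{(m-1)}).
\]
Now substitute $t=T\tau$, $s_j=t\sigma_j$ and $x=y/T$, so that $0<\sigma_1<\dots<\sigma_{m-1}<1$ and $|y|<1$. The exponent in $J$ becomes $i$ times a real polynomial in $\tau$ of degree at most two. Its coefficients are bounded by $C(1+\sum_j|w^{(j)}|^2)$, uniformly in $T,\sigma,y$. Hence $|\partial_\tau^kJ|\le C_k(1+\tau)^k$. Moreover, $J=G(x)^m\ge e^{-m}$ at $\tau=0$.

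Since $dt_1\cdots dt_m=t^{m-1}dt\,d\sigma$, we arrive at
\begin{equation}\label{osc}
\bigl|\Tr\chi_BY_G^m\bigr|=(4\pi)^{-d/2}T^{m-3d/2}\Bigl|\int_0^\infty e^{iT^3(\mu\tau-\tau^3/12)}\tau^{m-1-d/2}e^{-\tau}b_T(\tau)\,d\tau\Bigr|,
\end{equation}
where $b_T(\tau)=\iint e^{-i\tau y_1}J\,d\sigma\,dy$. Uniformly in $T$, we have $|b_T^{(k)}(\tau)|\le C_k(1+\tau)^k$ and $b_T(0)\ge c$. Thus $|b_T|\ge c/2$ on an interval $[0,2\tau_0]$ independent of $T$.

Take $\mu_0=\tau_0^2/4$. The phase in \eqref{osc} has the single non-degenerate stationary point $2\sqrt\mu\in[\tau_0,2\tau_0]$. The part of the integral away from this point is $O(T^{-3})$ by one integration by parts. By the stationary phase formula \cite[Theorem 7.7.5]{Ho}, the remaining part is a term of modulus at least $cT^{-3/2}$ plus $O(T^{-3})$. The lemma follows.
\end{proof}

\begin{proposition}\label{many}
Let $0<\ve<1$. There is $c>0$ such that for every large $T$ one can find a potential $V$ with
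\[
|V|\le2T^{\ve-1}G\qquad\text{and}\qquad\sum_j(\Im\la_j-1/T)_+\ge cT^2 .
\]
Consequently, for all $\gamma\ge1$ and $q>0$,
\begin{equation}\label{example}
S_\gamma(V)\ge cT^{3-\gamma},\qquad\int|V|^q\,dx\le C_qT^{(d+3)/2-q+\ve q}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $m$ so that $m-p>3(d+3)/(2\ve)$. For $|\zeta|=1$, factor $V_\zeta=G(1+\zeta\chi_B)$ with $W_1=G^{1/2}$. Its Birman--Schwinger operator is $Y_\zeta=Y_G(1+\zeta\chi_B)$.

The function $\Tr Y_\zeta^m$ is a polynomial in $\zeta$ of degree at most $m$, with linear coefficient $m\Tr\chi_BY_G^m$. This coefficient is the mean of $\bar\zeta\Tr Y_\zeta^m$ over the $(m+1)$-th roots of unity. By Lemma~\ref{trace} and the pigeonhole principle, there are one such root $\zeta$ and a set $\Sigma\subset\R$ with $|\Sigma|\ge3\mu_0T^2/(m+1)$ such that
\[
\bigl|\Tr Y_\zeta(s+i/T)^m\bigr|\ge cT^{m-3(d+1)/2},\qquad s\in\Sigma .
\]
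On the other hand, Lidskii's theorem, Weyl's inequality \cite{Si} and \eqref{Sp} give, at the same points,
\[
|\Tr Y_\zeta^m|\le\rho(Y_\zeta)^{m-p}\|Y_\zeta\|_{\gS_p}^p\le C\rho(Y_\zeta)^{m-p}\,T^{d+5},
\]
since $\|G\|_1=CT^{(d+3)/2}$. Therefore $\rho(Y_\zeta)^{m-p}\ge cT^{m-p-3(d+3)/2}$. By the choice of $m$, for large $T$ we have $\rho(T^{\ve-1}Y_\zeta(s+i/T))\ge e$ for all $s\in\Sigma$. It remains to apply Lemma~\ref{average} to $T^{\ve-1}V_\zeta$ with $\beta=1/T$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

\noindent\emph{Statements 2) and 3).} Let $q\le(d+3)/2$. If \eqref{false} holds with some $\kappa'\ge0$, then \eqref{example} with $T\to\infty$ and then $\ve\to0$ gives
\[
3-\gamma\le\kappa'\Bigl(\frac{d+3}2-q\Bigr).
\]
This settles the second range in Theorem~\ref{powers}, as well as the case $\gamma=1$, $q=(d+3)/2$.

For the other cases one eigenvalue is enough. We produce it by a device of B\"ogli and Cuenin \cite{BC}. Let $L\ge1$, $\la=iL^2$, $B=\{|x|<1/L\}$, and
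\[
A=\chi_B\Im R_0(\la)\chi_B=L^2\chi_B(H_0^2+L^4)^{-1}\chi_B .
\]
This operator is compact, nonnegative, and commutes with complex conjugation. A normalized bump function $\psi$ at scale $1/L$, supported in $B$, satisfies $\|H_0\psi\|_2\le CL^2$. By Jensen's inequality,
\[
\|A\|\ge(A\psi,\psi)\ge\frac{L^2}{\|H_0\psi\|_2^2+L^4}\ge cL^{-2}.
\]
Let $f\ne0$ be a real function with $Af=\|A\|f$, and put $u=R_0(\la)f$. Then $\Im u=\|A\|f$ on $B$. Define $V=-f/u$ where $f\ne0$, and $V=0$ elsewhere. Then $|V|\le CL^2\chi_B$ and $(H_0+V-\la)u=0$. Thus
\[
S_\gamma(V)\ge L^{2\gamma},\qquad\int|V|^q\,dx\le CL^{2q-d}.
\]
Letting $L\to\infty$ settles the first range in Theorem~\ref{powers} and the case $q\le d/2$.

\medskip
\noindent\emph{Statement 1).} We add potentials placed far from one another, as B\"ogli did in \cite{Bo}. Translations along $e_2$ commute with $H_0$. We claim that for $V,W\in L^1\cap L^\infty$ and $W_a=W(\cdot-ae_2)$,
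\begin{equation}\label{far}
\liminf_{a\to\infty}S_1(V+W_a)\ge S_1(V).
\end{equation}

Take a small circle in $\C_+$ around an eigenvalue of $H_0+V$, avoiding the spectra of $H_0+V$ and $H_0+W$. Let $R$ and $R_a$ be the resolvents of $H_0+V$ and $H_0+W_a$. On the circle, $\|R_a\|$ does not depend on $a$, and
\[
(H_0+V+W_a-\la)(R+R_a-R_0)=I-W_aR_0VR-VR_0W_aR_a .
\]
The operators $R_0V$ and $VR_0$ are compact, and $W_a$, $\overline{W_a}$ tend to zero strongly. So the right side tends to $I$ in norm, uniformly on the circle. For large $a$, the operator $H_0+V+W_a-\la$ is therefore surjective, hence invertible, since it is Fredholm of index zero. Its inverse is $R-R_0W_aR_a+o(1)$, which tends to $R$ weakly. Thus the Riesz projections converge weakly. As the rank is lower semicontinuous under weak convergence, \eqref{far} follows.

Let $q_k=(d+3)/2+1/k$. We construct inductively potentials $\Phi_k=\Phi_{k-1}+v_k$, with $\Phi_0=0$ and $v_k\in L^1\cap L^\infty$, and numbers $\delta_k>0$. By Proposition~\ref{many}, with $\ve$ small and $T$ large, there is $v_k$ such that
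\[
S_1(v_k)>k,\qquad\|v_k\|_{q_k}\le2^{-k},\qquad\|v_k\|_\infty\le2^{-k}\min\{1,\delta_1,\dots,\delta_{k-1}\}.
\]
By \eqref{far} and translation invariance, we can translate $v_k$ along $e_2$ so that $S_1(\Phi_k)>k$. By the stability of isolated eigenvalues, there is $\delta_k>0$ such that $S_1(\Phi_k+v)>k$ whenever $\|v\|_\infty\le\delta_k$ and the non-real spectrum of $H_0+\Phi_k+v$ is discrete.

The sum $V=\sum_kv_k$ is bounded. If $q>(d+3)/2$, then $\|v_k\|_q\le2^{-k}$ as soon as $q_k\le q$, so $V\in L^q$. Finally, $\|V-\Phi_k\|_\infty\le\delta_k$ for every $k$, and therefore $S_1(V)=\infty$. \qed

\end{document}
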